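\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bbL}{\mathbb L}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[Components of the Siegel moduli spaces]{A direct count of the
components of the Siegel moduli spaces with parahoric level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of Yu's theorem that the Siegel moduli space of
genus $g$ with $\Gamma_0(p)$-level structure has $2^g$ irreducible
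components in characteristic $p$. Two explicit deformations of the
Frobenius matrix modulo $p$ replace the theory of local models and the
$p$-adic monodromy theorem. The density of the ordinary locus is proved
along the way, and the count for partial flags follows.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, integers $g\ge 1$ and $N\ge 3$ with $p\nmid N$, and a
primitive $N$th root of unity in $k=\overline{\F}_p$. Write
$\calM_g=\calA_{g,1,N}\otimes k$ for the moduli scheme of principally
polarized abelian varieties $A$ of dimension $g$ with a symplectic level
$N$ structure. The scheme $\calA=\calA_{g,\Gamma_0(p),N}\otimes k$
classifies in addition a chain
\[ 0=H_0\subset H_1\subset\dots\subset H_g\subset A[p] \]
of finite locally free subgroup schemes, with $H_i$ of order $p^i$ and
with the Weil pairing trivial on $H_g$. Our subject is the following
result of \cite{yu}.

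\begin{thm}[Yu]\label{main}
The scheme $\calA$ has exactly $2^g$ irreducible components.
\end{thm}

Deligne and Rapoport \cite{dr} had treated $g=1$, and de Jong \cite{dj}
had treated $g=2$. Yu deduces the general case from two substantial
theorems. One is the surjectivity of the $p$-adic monodromy of the
ordinary locus of $\calM_g$, due to Faltings and Chai \cite{fc} and to
Ekedahl \cite{ek}. The other is proved in \cite{ng}.

\begin{thm}[Genestier--Ng\^o]\label{dense}
Every irreducible component of $\calA$ contains an ordinary point.
\end{thm}

The proof in \cite{ng} passes to the local model, embeds it in an affine
flag variety, computes the $p$-rank on each Schubert cell, and applies
the theorem of Kottwitz and Rapoport \cite{kr} that permissible alcoves
are admissible. The later irreducibility results of G\"ortz and Yu
\cite{gy} also build on this theory.

We use none of these results. We show that the matrix of Frobenius on
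$H^1_{\rm dR}$ can be deformed by any symplectic matrix over $k[[t]]$
that is the identity at $t=0$ (Lemma~\ref{deform}), and we write down
two such matrices. The first differs from the identity by a matrix of
rank at most two; it raises the $p$-rank and proves Theorem~\ref{dense}.
The second has size $4\times4$; it produces an Eisenstein equation
$z^{p+1}=\pi$, which together with Gaussian elimination gives all the
monodromy that is needed. As in \cite{yu}, the irreducibility of
$\calM_g$ itself is taken as known. The other inputs are the
foundational facts listed at the start of Section~2. No exception is
made for $p=2$.

Several ideas come from earlier work. The passage to flags in de Rham
cohomology is that of \cite[\S4]{gy}, which was inspired by \cite{eg}.
Lemma~\ref{deform} is a concrete form of the smoothness of the map from
$\calM_g$ to the stack of symplectic $F$-zips; compare \cite{we} and
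\cite[Theorem~3.1.2]{zh}. Proving density by deformations that raise the
$p$-rank is the method of Norman and Oort \cite{no}. Lemma~\ref{raise}
takes the place of \cite{kr}, and has a combinatorial counterpart for
symplectic rook matrices in \cite{chw}. Finding monodromy near a
supersingular point goes back to Igusa \cite{ig} and Ekedahl \cite{ek},
and products are used to transfer monodromy in \cite[\S2]{yu2}. The
indexing of the components by subsets of $\{1,\dots,g\}$ is Yu's.

\section{Proof of the theorem}

For a point $A$ of $\calM_g$ with values in a $k$-scheme, put
$D(A)=H^1_{\rm dR}(A)$. This is a vector bundle of rank $2g$ with a
perfect alternating form, a Lagrangian Hodge subbundle $\omega$, and a
$p$-linear Frobenius $F$. The linearization $D(A)^{(p)}\to D(A)$ of $F$
has kernel $\omega^{(p)}$, and its image is a Lagrangian subbundle $C$.
Over an algebraically closed field, the $p$-rank of $A$ is the dimension
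of the largest subspace on which $F$ is bijective. Thus $A$ is ordinary
if and only if $D(A)=C\oplus\omega$.

Put $R=k[[t]]$ and $R_n=R/(t^{n+1})$. We use four standard facts.

\begin{itemize}
\item[(a)] $\calM_g$ is smooth and irreducible \cite[Ch.~IV]{fc}, and
$\calA\to\calM_g$ is proper \cite{dj}.

\item[(b)] (Dieudonn\'e theory \cite{oda,bbm}.) For $A\in\calM_g(k)$,
the rule
\[ H\mapsto E(H)=\im\big(H^1_{\rm dR}(A/H)\to D(A)\big)^\perp \]
is a bijection from the subgroup schemes of $A[p]$ to the Dieudonn\'e
submodules of $D(A)$, that is, the subspaces $E$ such that $E$ and
$E^\perp$ are $F$-stable. It respects inclusions and orthogonal
complements, and $H$ has order $p^{\dim E(H)}$.

\item[(c)] (Grothendieck--Messing theory \cite[Ch.~V]{me}, \cite{bbm}.)
Let $A\in\calM_g(R_{n-1})$. The modules $D(A')$, for the lifts
$A'\in\calM_g(R_n)$ of $A$, are canonically identified as lifts of
$D(A)$, compatibly with the form and with $F$. Every Lagrangian summand
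lifting $\omega$ is the Hodge subbundle of some $A'$.

\item[(d)] (Lang's theorem \cite[4.1.1]{ka}.) Let $C$ be a vector bundle
on a smooth $k$-scheme, with a $p$-linear endomorphism whose
linearization is bijective. Its fixed vectors form an \'etale local
system $\bbL$ of $\F_p$-vector spaces, and $C=\bbL\otimes\mathcal O$.
\end{itemize}

Let $\calF\to\calM_g$ be the projective scheme of complete $F$-stable
flags $E_0\subset\dots\subset E_{2g}=D(A)$ with $E_{2g-i}=E_i^\perp$.

\begin{lem}\label{flags}
The schemes $\calA$ and $\calF$ are homeomorphic over $\calM_g$.
\end{lem}

\begin{proof}
On $\calA_{\rm red}$ the maps $H^1_{\rm dR}(A/H_i)\to D(A)$ have
constant rank, so the $E(H_i)$ are subbundles. With their orthogonal
complements they define a morphism $\calA_{\rm red}\to\calF$. It is
proper by (a) and bijective on $k$-points by (b).
\end{proof}

Give $k^{2g}$ the alternating form with $\pair{e_i}{e_{2g+1-i}}=1$ for
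$i\le g$ and $\pair{e_i}{e_j}=0$ for $i+j\ne 2g+1$. A \emph{frame} of
$A$ over a $k$-algebra $S$ is a symplectic isomorphism
$S^{2g}\simeq D(A)$. In a frame we have $Fx=Bx^{(p)}$, where ${}^{(p)}$
raises all entries to the $p$th power. The \emph{Frobenius matrix} $B$
has Lagrangian kernel and image. A change of coordinates
$x\mapsto\delta x$ replaces it by $\delta B(\delta^{(p)})^{-1}$. Let
$\Gamma$ be the kernel of $\Sp_{2g}(R)\to\Sp_{2g}(k)$.

\begin{lem}\label{deform}
Let $A_0\in\calM_g(k)$ be framed, with Frobenius matrix $B$, and let
$\gamma,\delta\in\Gamma$. Then $A_0$ has a framed deformation over $R$
with Frobenius matrix $\gamma B\delta^{(p)}$.
\end{lem}

\begin{proof}
A change of coordinates turns $\gamma B\delta^{(p)}$ into
$\delta\gamma B$, so we may assume $\delta=1$. Let
$\omega_0\subset k^{2g}$ be the Hodge subspace of $A_0$. It suffices to
construct successive framed lifts $A_n\in\calM_g(R_n)$ with Frobenius
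matrix $\gamma B$ and Hodge subbundle $\omega_0\otimes R_n$. We use
twice the following consequence of the symplectic Gram--Schmidt process:
given a basis of a Lagrangian summand over $R_n$, any completion of it
to a symplectic basis modulo $t^n$ lifts to a completion over $R_n$.

Lift $A_{n-1}$ to some $A'\in\calM_g(R_n)$, and lift its frame so that
the Hodge subbundle is $\omega_0\otimes R_n$. Let $B'$ be the Frobenius
matrix. Then $B'$ and $\gamma B$ have the same kernel. They send a basis
of a complement of this kernel to two bases of Lagrangian summands,
which agree modulo $t^n$. Hence $\gamma B=\epsilon B'$ for some
$\epsilon\in\Sp_{2g}(R_n)$ with $\epsilon\equiv1\pmod{t^n}$. Since
$\epsilon^{(p)}=1$, the change of coordinates $\epsilon$ turns $B'$ into
$\gamma B$. It may move the Hodge subbundle. By (c) we can replace $A'$
by a lift $A_n$ with the same framed module, the same $F$, and Hodge
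subbundle $\omega_0\otimes R_n$.
\end{proof}

For an upper triangular matrix $B$, let $\rho(B)$ be the number of its
nonzero diagonal entries.

\begin{lem}\label{raise}
Let $B\in M_{2g}(k)$ be upper triangular, with Lagrangian kernel and
image, and suppose $\rho(B)<g$. Then for some $\gamma\in\Gamma$ one of
$\gamma B$ and $B\gamma$ is upper triangular and has more than $\rho(B)$
nonzero diagonal entries.
\end{lem}

\begin{proof}
Let $E_m$ be the span of $e_1,\dots,e_m$, and define $B^*$ by
$\pair{x}{By}=\pair{B^*x}{y}$. Then $B^*$ is upper triangular, its
diagonal is that of $B$ reversed, and
\[ \ker B^*=\im B,\qquad \im B^*=\ker B. \]
As $(\gamma B^*)^*=B\gamma^{-1}$, we are free to exchange $B$ and $B^*$.

Since $B$ has fewer than $g$ nonzero eigenvalues, $\ker B\cap\im B$
contains a nonzero vector, say in $E_i\setminus E_{i-1}$. Put
$j=2g+1-i$. This vector is killed by both $B$ and $B^*$, so the $i$th
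and $j$th diagonal entries of both matrices vanish. It also lies in both
images. So there is a least $c$ for which $BE_c$ or $B^*E_c$ meets
$E_i\setminus E_{i-1}$, and we may assume that
\[ e=B^*v\in E_i\setminus E_{i-1},\qquad v\in E_c\setminus E_{c-1}. \]
The linear form $\pair{v}{By}=\pair{e}{y}$ in $y$ vanishes on
$E_{j-1}=E_i^\perp$ but not on $E_j=E_{i-1}^\perp$. Note also that a map
$y\mapsto\ell(y)w$ with $\ell(E_{m-1})=0$ and $w\in E_m$ is upper
triangular, with $m$th diagonal entry $\ell(w)$ and all other diagonal
entries zero.

If $c=j$, take the transvection $\gamma y=y+t\pair{v}{y}v$. Then
$\gamma By=By+t\pair{e}{y}v$, so $\gamma B$ is upper triangular with
$j$th diagonal entry $t\pair{e}{v}\ne0$.

Suppose $c\ne j$. The minimality of $c$ gives $e\notin E_{i-1}+BE_{c-1}$.
Choose $u$ orthogonal to $E_{i-1}+BE_{c-1}$ with $\pair{e}{u}=1$; in
particular $u\in E_j$. Put
\[ \gamma y=y+t\pair{v}{y}u+s\pair{u}{y}v,\qquad
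   s=\frac{t}{1-t\pair{u}{v}}. \]
This lies in $\Gamma$, because
\[ \pair{\gamma y}{\gamma z}-\pair{y}{z}
  =\big(t-s+ts\pair{u}{v}\big)
   \big(\pair{v}{y}\pair{u}{z}-\pair{u}{y}\pair{v}{z}\big)=0. \]
Now
\[ \gamma By=By+t\pair{e}{y}u+s\pair{u}{By}v. \]
The last two terms are of the form noted above, with $m=j$ and $m=c$
respectively. So $\gamma B$ is upper triangular with $j$th diagonal
entry $t$.

In both cases $\gamma B\equiv B\pmod t$, so the nonzero diagonal entries
of $B$ stay nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
By Lemma~\ref{flags} we may work with an irreducible component $Z$ of
$\calF$. The $p$-rank at a point of $\calF$ is the number of quotients
$E_i/E_{i-1}$ on which $F$ is nonzero. It therefore attains its maximum
on $Z$ along a nonempty open subset. Choose a $k$-point $x$ of this
subset that lies on no other component, and a frame in which its flag is
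the standard one. The Frobenius matrix $B$ is upper triangular, and the
$p$-rank of $x$ is $\rho(B)$.

Suppose $\rho(B)<g$, and take $\gamma$ as in Lemma~\ref{raise}. After
substituting $t^p$ for $t$, we have $\gamma=\delta^{(p)}$ with
$\delta\in\Gamma$. By Lemma~\ref{deform}, both $\gamma B$ and $B\gamma$
are then Frobenius matrices of deformations. One of these deformations,
with the standard flag, is an $R$-point of $\calF$ through $x$ whose
generic point has larger $p$-rank. That generic point must lie on $Z$,
which is a contradiction.
\end{proof}

Let $U_g\subset\calM_g$ be the ordinary locus. It is open and contains
products of ordinary elliptic curves, so it is smooth and irreducible.
By (d), the $F$-fixed vectors form a local system $\bbL_g$ of rank $g$
on $U_g$, with $C=\bbL_g\otimes\mathcal O$. Let $Y\to U_g$ be the finite
\'etale cover of complete flags in $\bbL_g$. By (d) again, its fibre
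over a $k$-point is the set of complete $F$-stable flags in $C$.

\begin{prop}\label{irred}
The scheme $Y$ is irreducible.
\end{prop}

\begin{proof}
As $Y$ is smooth, we must show that $\pi_1(U_g)$ is transitive on the
complete flags in one geometric fibre of $\bbL_g$. This is trivial for
$g=1$.

Let $g=2$. For a supersingular elliptic curve we have $\im F=\ker F$, so
after scaling a vector $x\notin\ker F$ we get $\pair{x}{Fx}=1$. A
product of two such curves thus has a frame $x_1,x_2,y_2,y_1$ with
$Fx_i=y_i$ and $Fy_i=0$. Choose $a_0\in k$ with $a_0^{p+1}=-1$, and put
\[ a=a_0+t,\qquad \pi=1+a^{p+1},\qquad
   T=t\begin{pmatrix}-a^p&1\\ 1&a\end{pmatrix}. \]
Then $\pi$ is a uniformizer of $R$. Since $T$ is symmetric, the map
$\gamma$ that fixes the $x_i$ and sends $y_i$ to $y_i+\sum_jT_{ji}x_j$
belongs to $\Gamma$. Lemma~\ref{deform} gives a deformation with
$Fx_i=\gamma y_i$ and $Fy_i=0$. Its generic fibre is ordinary, because
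$\det T=-t^2\pi\ne0$.

Over a separable closure of $k((t))$, a vector
$\sum(\xi_ix_i+\eta_iy_i)$ is fixed by $F$ if and only if
$\eta=\xi^{(p)}$ and $\xi=T\xi^{(p)}$. With $w=\xi_2-a\xi_1$, the last
equation reads
\[ \xi_1=tw^p,\qquad w=t\pi\xi_1^p. \]
So a nonzero fixed vector has $\xi_1w\ne0$, and $z=w/\xi_1$ satisfies
\[ z^{p+1}=\pi. \]
By Eisenstein's criterion $z$ has $p+1$ conjugates over $k((t))$. But
$z$ depends only on the $\F_p$-line spanned by the fixed vector. Hence
the Galois orbit of that line consists of all $p+1$ lines, and the case
$g=2$ follows.

For $g>2$, take the base point $X^g$, where $X$ is an ordinary elliptic
curve with level structure. The factors give a basis
$\ell_1,\dots,\ell_g$ of the fibre $L$ of $\bbL_g$. For $1\le i<g$,
consider
\[ U_2\to U_g,\qquad A\mapsto X^{i-1}\times A\times X^{g-i-1}. \]
The image $G_i$ of $\pi_1(U_2)$ in the monodromy group fixes $\ell_j$
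for $j\ne i,i+1$. It preserves the plane spanned by $\ell_i,\ell_{i+1}$
and is transitive on its lines. Given a flag in $L$, apply elements of
$G_{g-1},\dots,G_1$ in turn to clear the coordinates $g,\dots,2$ of a
generator of its line. That line becomes $\F_p\ell_1$. The groups
$G_2,\dots,G_{g-1}$ fix $\ell_1$ and act on $L/\F_p\ell_1$ in the manner
just described, so repeating the process leads to the standard flag.
\end{proof}

\begin{prop}\label{copies}
The ordinary locus $\calF^{\rm ord}$ is homeomorphic to a disjoint union
of copies of $Y$, one for each subset $\tau\subset\{1,\dots,g\}$.
\end{prop}

\begin{proof}
Over $Y$ we have $D(A)=C\oplus\omega$, the two summands are dual to each
other, and $C$ carries a complete $F$-stable flag $C_\bullet$. Given
$\tau$, put $n_i=|\tau\cap\{1,\dots,i\}|$ and, for $0\le i\le g$,
\begin{equation}\label{formula}
 E_i=C_{n_i}\oplus(\omega\cap C_{g-i+n_i}^\perp),\qquad
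 E_{2g-i}=C_{g-i+n_i}\oplus(\omega\cap C_{n_i}^\perp).
\end{equation}
This is a complete $F$-stable flag with $E_{2g-i}=E_i^\perp$. We obtain
a morphism $\coprod_\tau Y\to\calF^{\rm ord}$ over $U_g$, which is
finite because $Y$ is finite over $U_g$. It remains to see that it is
bijective on $k$-points.

Let $E_\bullet$ be a $k$-point of $\calF^{\rm ord}$. The map $F$ on $E_i$
has kernel $E_i\cap\omega$ and image inside $E_i\cap C$, so
$E_i=(E_i\cap C)\oplus(E_i\cap\omega)$. The distinct spaces $E_i\cap C$
form a complete $F$-stable flag $C_\bullet$. Let $\tau$ be the set of
$i\le g$ with $E_i\cap C\ne E_{i-1}\cap C$. From $E_i=E_{2g-i}^\perp$ we
get $E_i\cap\omega=\omega\cap(E_{2g-i}\cap C)^\perp$, and comparing
dimensions gives \eqref{formula}. Applied to a flag given by
\eqref{formula}, this construction returns $\tau$ and $C_\bullet$.
\end{proof}

By Lemma~\ref{flags} and the two propositions, the ordinary locus of
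$\calA$ is a disjoint union of $2^g$ irreducible open subsets
$\calA_\tau$. It is dense by Theorem~\ref{dense}, so their closures are
the irreducible components of $\calA$. This proves Theorem~\ref{main}.

\section{Parahoric level structures}

Let $\underline d=(d_1,\dots,d_r)$ be positive integers with sum at most
$g$, and put $h_i=d_1+\dots+d_i$. Define $\calA_{\underline d}$ in the
same way as $\calA$, using isotropic chains
$H_{h_1}\subset\dots\subset H_{h_r}\subset A[p]$ with $H_{h_i}$ of order
$p^{h_i}$.

\begin{thm}\label{para}
The scheme $\calA_{\underline d}$ has dense ordinary locus and exactly
$(d_1+1)\cdots(d_r+1)$ irreducible components.
\end{thm}

\begin{proof}
By (b), a $k$-point of $\calA_{\underline d}$ above $A$ is a chain of
isotropic Dieudonn\'e submodules $E_{h_i}\subset D(A)$. Simple
Dieudonn\'e modules over $k$ have dimension one, as they correspond to
$\Z/p\Z$, $\mu_p$ and $\alpha_p$. So the gaps in the chain can be
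filled. Moreover, an isotropic submodule $E$ of dimension less than $g$
can be enlarged by a simple submodule of $E^\perp/E$, and it remains
isotropic because the form is alternating. Hence the proper morphism
$f:\calA\to\calA_{\underline d}$ that forgets the other subgroups is
surjective.

It follows that the ordinary locus of $\calA_{\underline d}$ is dense,
and is the union of its closed irreducible subsets $f(\calA_\tau)$. By
\eqref{formula}, the set $f(\calA_\tau)$ depends only on the tuple
$(n_{h_1},\dots,n_{h_r})$. Different tuples give disjoint sets, since
$n_{h_i}=\dim(E_{h_i}\cap C)$. Finally, with $h_0=0$, the differences
$n_{h_i}-n_{h_{i-1}}$ take the values $0,\dots,d_i$ independently.
\end{proof}

\begin{rem}
Theorem~\ref{para} recovers Proposition~3.1 and Theorem~3.3 of
\cite{yu}, in the generality given in the erratum to that paper.
\end{rem}

\end{document}
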